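\documentclass[11pt]{amsart}
\usepackage{fullpage,mathrsfs,mathtools,amssymb}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\G}{\mathbb G}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bT}{\mathbb T}
\newcommand{\bL}{\mathbb L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calR}{\mathcal R}
\newcommand{\calT}{\mathcal T}
\newcommand{\calU}{\mathcal U}
\newcommand{\calG}{\mathcal G}
\newcommand{\calP}{\mathcal P}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\I}{\mathrm I}

\title[Singularities of moduli of degree one del Pezzo pairs]{The singularities and the boundary of the stable pair compactifications of the moduli space of degree one del Pezzo surfaces}
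\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The anticanonical pencil of a del Pezzo surface $X$ of degree one has twelve singular members, counted with multiplicity. Let $D\in|-12K_X|$ be their sum. For general $X$, the pair $(X,aD)$ is stable exactly when $1/12<a\le 1/6$. Normalizing the closure of these pairs in the moduli stack of stable pairs gives a compactification $\calR(a)$ of the moduli space of such surfaces. For $1/6<a\le1$ one defines $\calR(a)$ using the pairs $(Y,S+aD)$, where $Y$ is the associated rational elliptic surface and $S$ is its section. Our aim is to determine the boundary and the singularities of $\calR(a)$ for every $a\le1/6$.

These stacks were introduced by Ascher and Bejleri. Their main theorem \cite[Theorem 1.1]{AB18} concerns $\calR=\calR(1/12+\epsilon)$, and it gives smoothness on the open substack $\calR^\circ$ where all components of the surface are normal. One would like to know whether all of $\calR$ is smooth. The answer is no, and it is governed by the non-normal surface
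\[
X_\infty=\{y^2=x^2(x+st)\}\subset\bP(1,1,2,3).
\]

\begin{theorem}[see Section \ref{sec:structure}]\label{thm:A}
Let $1/12<a\le1/10$ and $\calR=\calR(a)$.
\begin{itemize}
\item The normal surfaces in $\calR$ are the degree one del Pezzo surfaces with singularities of type $A$.
\item The complement is the union of exactly two irreducible divisors. The first, $\Delta_0$, is the locus of reducible surfaces, all of which have two components and index two. The second, $\Delta_\infty$, is the locus of surfaces with no normal component. Its general surface is $X_\infty$.
\item The singular locus of $\calR$ is the irreducible five-dimensional substack of $\Delta_\infty$ where both cuspidal components of $D$ have multiplicity at least three. Along it, $\calR$ is \'etale locally $\bA^5\times(\bA^3/\pm1)$.
\item There is a smooth proper Deligne-Mumford stack $\widetilde\calR\to\calR$ with the same coarse space, isomorphic to $\calR$ over the smooth locus, whose boundary consists of two smooth divisors meeting transversally.
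\end{itemize}
\end{theorem}

In particular $\widetilde\calR$ is a smooth normal crossings compactification that carries a family of stable pairs. The method applies at every weight for which the general surface is del Pezzo.

\begin{theorem}[see Theorems \ref{thm:charts}, \ref{thm:divisors} and \ref{thm:sing}]\label{thm:B}
For $1/12<a\le1/6$ the stack $\calR(a)$ depends only on the interval below containing $a$. The locus of non-normal surfaces is a divisor with the indicated number of irreducible components.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
a&(\frac1{12},\frac1{10}]&(\frac1{10},\frac19]&(\frac19,\frac18]&(\frac18,\frac17]&(\frac17,\frac16]\\\hline
\text{boundary divisors}&2&4&5&10&11\\
n&0&1&1&2&2
\end{array}
\]
Up to smooth factors, the singularities of $\calR(a)$ are exactly those of $Y_n/\mu_2$. Here $Y_n$ is the normalization of
\[
\Big\{e_-\prod_{k=1}^n\sigma_{-k}^k=e_+\prod_{k=1}^n\sigma_k^k\Big\}\times\bA^2_{P_+,P_-},
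\]
and $\mu_2$ changes the signs of $e_+,e_-,P_+,P_-$.
\end{theorem}

We also give equations for the universal family and a criterion for smoothness at each point. The description by toric varieties does not extend to any larger weight.

\begin{theorem}[see Theorems \ref{thm:sing} and \ref{thm:large}]\label{thm:C}
For every $1/12<a\le1$ the stack $\calR(a)$ is singular. It has quotient singularities if and only if $a\le1/10$, and it has toric singularities if and only if $a\le1/6$.
\end{theorem}

\subsection{Connection to the GIT compactification}
Let $W$ be Miranda's GIT quotient \cite{Mir} and let $R$ be the coarse space of $\calR$. Our charts make the morphism $R\to W$ of \cite[Theorem 1.2]{AB18} explicit. A comparison with Kirwan's partial desingularization \cite{Kir} of $W$ is proposed in \cite[Section 1.4]{AB18}. Kirwan's construction blows up one irreducible locus of orbits and creates one exceptional divisor, whereas $R\to W$ has two. So the two compactifications differ.

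\begin{cor}[see Section \ref{sec:betti}]\label{cor:betti}
The odd Betti numbers of $R$ vanish, and the even ones are $1,3,5,7,8,7,5,3,1$.
\end{cor}

\subsection{Further results and discussion}
Theorem \ref{thm:A} corrects the description of the boundary in the arXiv version of \cite{AB18} in two respects. The irreducible surfaces in $\Delta_\infty$ are missing from Theorem 1.1 there. Also, the unions of a normal and a non-normal component, called Type C there, appear only for $a>1/10$. We show as well that the closure of the del Pezzo locus is not normal (Remark \ref{rem:nonnormal}). Our proofs do not use the results of \cite{AB18}.

The main difficulty is that the discriminant of $X_\infty$ vanishes identically, so the limit of $D$ is not determined by the limit of the Weierstrass equation. We first divide the discriminant by the square of an exceptional coordinate. A broken surface is then encoded by a chain of Weierstrass equations, each stable for a different linearization of a two-dimensional torus. These chains form a toric stack (Section \ref{sec:chains}). We build the family over it by weighted blowups (Sections \ref{sec:family} and \ref{sec:nodal}) and identify the result with $\calR(a)$ by Zariski's main theorem.

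For $a>1/6$ we only exhibit one non-toric singular point. A full description of $\calR(a)$ in that range is not attempted here.

\subsection{Related work}
Ascher and Bejleri describe their boundary surfaces as double covers in \cite{AB21}. Inchiostro and Zhao \cite{IZ} give another approach to stable limits of elliptic surfaces. Heckman and Looijenga \cite{HL} classified the degenerations of the $j$-map, and our boundary divisors correspond to some of their strata; $\Delta_\infty$ corresponds to $\I^*_{4,4}$. Hattori and Maeda \cite{HM} follow those strata through a K-moduli wall crossing between $W$ and the Baily-Borel compactification. Their spaces are different from the $\calR(a)$.

Several of our tools come from elsewhere. Recording a broken orbit by its images in several toric quotients goes back to \cite{KSZ}. Toric parameter spaces for chains of elliptic surfaces appear in \cite{AT,ABE}. The modifications of the surfaces are versions, over a base of higher dimension, of the stable reduction steps of \cite{AV,LN}. The blowups in Section \ref{sec:nodal} are unordered analogues of Hassett's reduction morphisms \cite{Has}.

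We work over $\mathbb C$, and the weight $a$ is rational.

\section{Weierstrass surfaces}

A \textbf{Weierstrass surface} is a hypersurface $X=\{y^2=f(s,t,x)\}\subset\bP(1,1,2,3)$, where $f$ has degree six and is a monic cubic in $x$. We have $\omega_X=\calO_X(-1)$. The members of the pencil $\langle s,t\rangle$ are the \textbf{pseudofibers}. They meet transversally at the \textbf{base point} $s=t=0$, which is a smooth point of $X$. We write $\mathscr D(s,t)$ for the discriminant of $f$.

Let $V_d$ be the space of binary forms of degree $d$. Completing the cube gives $f=x^3+Ax+B$ with $(A,B)\in V=V_4\oplus V_6$. Isomorphisms are graded substitutions, so the stack of Weierstrass surfaces is $[V/\GL_2]$. Unless $v(A)\ge2$ and $v(B)\ge3$ at a point of $\bP^1$, the corresponding pseudofiber is smooth, nodal, or of Kodaira type II, III or IV. In the last three cases $v(\mathscr D)=2,3,4$.

\begin{lemma}\label{lem:lct}
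Let $F$ be a pseudofiber. Away from the base point, the semi-log canonical (slc) threshold of $F$ is $1$ if $F$ is smooth or nodal, and it is $5/6,3/4,2/3$ for types $\mathrm{II},\mathrm{III},\mathrm{IV}$. The two cuspidal pseudofibers of $X_\infty$ have threshold $1/2$ at the cusp and $1$ elsewhere. At the base point, $\sum b_iF_i$ is log canonical if and only if all $b_i\le1$ and $\sum b_i\le2$.
\end{lemma}

\begin{proof}
The first assertion is standard \cite{AB17}, and the last concerns concurrent lines. The normalization of $X_\infty$ is $\bP^2$ with coordinates $s,t,y/x$, and the conductor is the conic $(y/x)^2=st$. Pseudofibers become lines, and only $s=0$ and $t=0$ are tangent to the conic.
\end{proof}

In particular, for $a\le1/6$ a pseudofiber of type II, III or IV is log canonical with coefficient $a\,v(\mathscr D)$.

\begin{theorem}[\cite{Mir}, see also {\cite[Section 2]{HL}}]
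The GIT quotient $W=V^{ss}/\!/\GL_2$ is projective. A pair $(A,B)$ lies in the stable locus $V^s$ if and only if there is no point with $v(A)\ge2$ and $v(B)\ge3$. The other closed orbits in $V^{ss}$ are those of $(\alpha s^2t^2,\beta s^3t^3)\neq0$, and they are classified by $j\in\bP^1$.
\end{theorem}

The orbit with $j=\infty$ is that of $X_\infty$. We use Luna's slice theorem \cite{Lun} in the following form. Take a point of a closed orbit, with stabilizer $H$, and a smooth $H$-stable affine subvariety $N$ through it whose tangent space is complementary to the orbit. After shrinking $W'=N/\!/H$ around the image of the point, which we call the \textbf{origin}, the map $W'\to W$ is \'etale and
\begin{equation}\label{eq:luna}
[N/H]=[V^{ss}/\GL_2]\times_WW'.
\end{equation}
We will shrink $W'$ without further comment.

The next fact is classical (compare \cite{HL}). We include the short proof.

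\begin{lemma}\label{lem:Im}
The locus in $[V^s/\GL_2]$ of surfaces with a fiber of type $\I_m$ is empty for $m>9$. It has $1,2,1$ irreducible components for $m=7,8,9$.
\end{lemma}

\begin{proof}
Let $m\geq7$ and place the fiber, which is unique, at $t=0$. Translate $x$ so that the critical point of $f$ near the node is $O(t^3)$. Then $f=x^3+qx^2+t^3\ell x+\rho t^6$, where $q=q_0s^2+q_1st+q_2t^2$ with $q_0\ne0$, and $\ell=\ell_0s+\ell_1t$. This form is unique up to a Borel subgroup of $\GL_2$, which is connected. We have
\[
\mathscr D=t^6\big(q^2(\ell^2-4\rho q)+t^3(18\rho q\ell-4\ell^3)-27\rho^2t^6\big).
\]
So $m\ge7$ means $\rho=\ell_0^2/4q_0$, and $m\ge8$ adds the condition $\ell_0(2q_0\ell_1-q_1\ell_0)=0$. Finally $m\ge9$ means $\ell^2=4\rho q$. Since $\mathscr D\ne0$, this forces $\rho\ell_0\neq0$ and $\mathscr D=t^9(\ell^3/2-27\rho^2t^3)$.
\end{proof}

\section{Moduli spaces of stable pairs}

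Stable pairs with marked divisors, fixed coefficients and fixed volume form a proper Deligne-Mumford stack with projective coarse space \cite[Chapter 8]{Kol}. All our families will be coarse spaces of flat proper local complete intersection families of stacks over a normal base. Each fiber has finitely many stacky points, and the marked divisors are relative Cartier divisors. In such a family stability is an open condition and can be checked on the stack, and the stable locus maps to the moduli stack \cite[Chapter 4]{Kol}.

\begin{definition}
Let $\calU^\circ\subset[V^s/\GL_2]$ be the locus where $\mathscr D$ is reduced. It parametrizes the pairs $(X,aD)$ if $a\le1/6$, and the pairs $(Y,S+aD)$ if $a>1/6$. We let $\calR(a)$ be the normalization of its closure in the stack of stable pairs.
\end{definition}

As in the proof of smoothness in \cite[Section 7]{AB18}, $D$ is a single marked divisor whose components are not ordered.

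Let $\calG$ be the normalization of $W\times\calR(a)$ in $\calU^\circ$. The projection $\calG\to\calR(a)$ is proper, representable and birational.

\begin{definition}\label{def:good}
Let $W'\to W$ be an \'etale neighborhood. A \textbf{model} over $W'$ is a normal irreducible Deligne-Mumford stack $\calT$, separated and of finite type over $W'$, with a family of pairs. We require that $\calT$ and its family agree with $\calU^\circ\times_WW'$ and its tautological family on dense open substacks. A point of $\calT$ over the origin is \textbf{good} if
\begin{enumerate}
\item its stabilizer acts faithfully on its fiber, and
\item only finitely many points over the origin have an isomorphic fiber.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:zmt}
Near a good point with stable fiber, $\calT$ is an open substack of $\calG\times_WW'$. If $\calT$ is proper over $W'$ and all points over the origin are good with stable fiber, then $\calT=\calG\times_WW'$.
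\end{lemma}

\begin{proof}
Near the point the family is stable, and by normality it defines a birational morphism to $\calG\times_WW'$. By (1) and (2) this morphism is representable and quasi-finite near the point. It is separated and its target is normal, so it is an open immersion by Zariski's main theorem. In the proper case, shrink $W'$.
\end{proof}

\section{Chains of Weierstrass equations}\label{sec:chains}

Until Section \ref{sec:large} we assume $1/12<a\le1/6$. Let $n\in\{0,1,2\}$ be the integer with
\begin{equation}\label{eq:n}
(5-n)a\le\tfrac12<(6-n)a .
\end{equation}
This is the integer in Theorem \ref{thm:B}.

\subsection{The point $j=\infty$}
Put $q=st$. The stabilizer of $X_\infty$ is generated by the maps $(s,t)\mapsto(\lambda s,\lambda^{-1}t)$ and the \textbf{flip} $s\leftrightarrow t$. Let $N$ be the space of equations
\[
f=x^3+qx^2+px+r,\qquad p\in\langle s^4,t^4\rangle,\quad r\in V_6 .
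\]
It is a slice, because $A=p-q^2/3$ and the tangent space of the orbit projects isomorphically onto $qV_2\subset V_4$.

Let $\widetilde N=\bA^{10}$ have coordinates $e,P_+,P_-,Z_{-3},\dots,Z_3$. Write $P=P_+s^4+P_-t^4$ and $Z=\sum Z_is^{3+i}t^{3-i}$, and map $\widetilde N$ to $N$ by $p=eP$, $r=e^2Z$. Then $\mathscr D=e^2\delta$, where
\begin{equation}\label{eq:delta}
\delta=q^2(P^2-4qZ)+e(18qPZ-4P^3)-27e^2Z^2=\sum_{i=-6}^6d_is^{6+i}t^{6-i}.
\end{equation}
We abbreviate $Z_{\pm4}=P_\pm^2$. The torus $\bT=\G_m^2$ acts on $\widetilde N$ by
\[
(\lambda,\nu):\quad e\mapsto\nu^{-1}e,\qquad P_\pm\mapsto\nu\lambda^{\pm4}P_\pm,\qquad Z_i\mapsto\nu^2\lambda^{2i}Z_i,
\]
and $\widetilde N/\!/\bT=N/\!/\G_m$. In the basis $\nu^2,\lambda^2$ of rational characters, $e^2$ has weight $(-1,0)$ and $Z_i$ has weight $(1,i)$ for $|i|\le4$.

\begin{definition}\label{def:kappa}
Let $\kappa\in\frac12+\mathbb Z$. A point of $\widetilde N$ is \textbf{$\kappa$-stable} if $(1,\kappa)$ lies in the cone spanned by the weights of its nonzero coordinates. Explicitly, either $Z_iZ_{i'}\ne0$ for some $i<\kappa<i'$, or $eZ_i\ne0$ for some $i$ strictly between $0$ and $\kappa$.
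\end{definition}

A \textbf{level} is a number $\kappa\in\frac12+\mathbb Z$ with $|\kappa|\le n+\frac12$. For an integer $|k|\le n$ let $\gamma_k(\sigma)=(\sigma,\sigma^{-k})\in\bT$; this subgroup fixes $Z_k$. Consider tuples consisting of a point $\theta^\kappa\in\widetilde N$ for each level and scalars $\sigma_{-n},\dots,\sigma_n\in\G_m$, such that
\begin{equation}\label{eq:chain}
\theta^{k-1/2}=\gamma_k(\sigma_k)\,\theta^{k+1/2}.
\end{equation}
Let $\overline U$ be their closure in $\widetilde N^{2n+2}\times\bA^{2n+1}$. A superscript $\kappa$ denotes evaluation at $\theta^\kappa$. Solving \eqref{eq:chain} gives
\begin{equation}\label{eq:coords}
Z_i^\kappa=Z_i\prod_k\sigma_k^{2|i-k|},\qquad
P_\pm^\kappa=P_\pm\prod_k\sigma_k^{|\pm4-k|},\qquad
e^\kappa=e_\pm\prod_{\pm k>|\kappa|}\sigma_k^{|k|}\quad(\pm\kappa>0).
\end{equation}
The first product runs over the $k$ between $\kappa$ and $i$, and the second over those between $\kappa$ and $\pm4$. Here $Z_i$ is the value at a level nearest to $i$, and $P_\pm,e_\pm$ are the values at level $\pm(n+\frac12)$. The only relation is $e^{-1/2}=e^{1/2}$. So $\overline U$ is the hypersurface
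\begin{equation}\label{eq:binomial}
e_-\prod_{k=1}^n\sigma_{-k}^k=e_+\prod_{k=1}^n\sigma_k^k
\end{equation}
in the affine space with coordinates $e_\pm,P_\pm,Z_{-3},\dots,Z_3,\sigma_{-n},\dots,\sigma_n$.

Let $U$ be the normalization of the open subset where every $\theta^\kappa$ is $\kappa$-stable. The torus
\[
T=\{(g_\kappa)\in\bT^{2n+2}:g_{k-1/2}/g_{k+1/2}\in\gamma_k(\G_m)\text{ for all }k\}
\]
acts on $U$. So does the flip, which changes the sign of every index. Let $G=T\rtimes\mathbb Z/2$.

\begin{prop}\label{prop:proper}
The stack $[U/G]$ is Deligne-Mumford, proper over $W'$, and birational to $[N/H]$.
\end{prop}

\begin{proof}
The variety $U$ is toric, and $[U/T]$ agrees with $[N/\G_m]$ on the open tori. It suffices to show that the support of the fan of $U$ maps bijectively onto the cone of the affine toric variety $\widetilde N/\!/\bT$. Indeed, $[U/T]$ is then a toric Deligne-Mumford stack whose fan subdivides that cone.

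A point of the support is a tuple of vectors $h^\kappa\in\mathbb R^{10}_{\ge0}$, the valuations of the coordinates of the $\theta^\kappa$. It is subject to two conditions. The weights of the coordinates of valuation zero must span a cone containing $(1,\kappa)$, and $h^{k-1/2}-h^{k+1/2}$ must be a nonnegative multiple of $\gamma_k$.

The vectors of $\mathbb R^{10}_{\ge0}$ over a given point of the cone form a nonempty compact polygon $\Pi$, possibly degenerate. It lies in a translate of the cocharacter plane of $\bT$, and is defined by inequalities with inner normals $(-1,0)$ and $(1,i)$. The first condition says that $h^\kappa$ minimizes $(1,\kappa)$ on $\Pi$. There is exactly one minimizer, since $(1,\kappa)$ is parallel to none of the normals. The minimizers for $\kappa=k\pm\frac12$ are equal or are the ends of an edge with normal $(1,k)$, so they differ by a multiple of $\gamma_k$. The multiple has the required sign because $\gamma_k$ pairs negatively with $(1,k-\frac12)$. Thus the second condition holds automatically.
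\end{proof}

The subgroup $\mu_2\subset T$ with all $g_\kappa=(1,\pm1)$ changes the signs of $e_\pm$ and $P_\pm$. It fixes $\sigma_k$, $f^\kappa$ and $\delta^\kappa$, and it acts freely on the open torus. We set
\[
\calT_\infty=[(U/\mu_2)/(G/\mu_2)].
\]
This stack has the same coarse space as $[U/G]$, and Proposition \ref{prop:proper} holds for it as well. By \eqref{eq:chain},
\begin{equation}\label{eq:rescale}
\begin{aligned}
f^{k-1/2}(s,t,x)&=f^{k+1/2}(\sigma_ks,\sigma_k^{-1}t,x),\\
\delta^{k-1/2}(s,t)&=\sigma_k^{-2k}\,\delta^{k+1/2}(\sigma_ks,\sigma_k^{-1}t).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:origin}
A point of $U$ lies over the origin if and only if $e^{1/2}=0$. Suppose that this holds and that $\sigma_k=0$. Then $d_i^{k-1/2}=0$ for $i>k$, $d_i^{k+1/2}=0$ for $i<k$, and $d_k^{k\pm1/2}=-4Z_k\ne0$.
\end{lemma}

\begin{proof}
If $e^{1/2}=0$ then $\theta^{1/2}$ maps to $0\in N$. Otherwise, stability shows that its image has nonzero coordinates of weights $i\le0<i'$, so it is not in the null cone.

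For the rest we may assume $k\ge0$. By \eqref{eq:rescale}, $d_i^{k-1/2}=\sigma_k^{2(i-k)}d_i^{k+1/2}$. This gives the vanishing and the equality of the two values of $d_k$. At level $k-\frac12$ we have $e=0$, and $Z_i=0$ for $i>k$. Hence $d_k=-4Z_k$ by \eqref{eq:delta}, and $Z_k\ne0$ by stability.
\end{proof}

\subsection{The points $j\ne\infty$}
Here the construction is simpler. Let $H$ be the stabilizer of $o=(\alpha s^2t^2,\beta s^3t^3)$. Its identity component $H^0$ is the same $\G_m$ as above. Take an affine linear slice $o+N_-\oplus N_0\oplus N_+$, split by the sign of the weight. Then $\dim N_\pm=4$ and $\dim N_0=1$. Put
\[
U=\bA^1_{\sigma_0}\times(N_-\setminus0)\times N_0\times(N_+\setminus0).
\]
We use only the levels $\pm\frac12$. The equation $f^{1/2}$ has coefficients $o+\sigma_0^{-1}\cdot v_-+v_0+v_+$, and $f^{-1/2}$ has coefficients $o+v_-+v_0+\sigma_0\cdot v_+$. The dot is the action of $H^0$, so these are polynomial in $\sigma_0$. Let $\delta^{\pm1/2}$ be the discriminants. Then \eqref{eq:rescale} holds for $k=0$.

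The group $G=\{(h,h')\in H^2:hH^0=h'H^0\}$ acts on the two equations, and it exchanges the levels when $h$ exchanges the lines $s=0$ and $t=0$. Put $\calT_j=[U/G]$. Proposition \ref{prop:proper} holds with the same proof; now $\Pi$ is an interval and the two levels are its ends. Over the origin $\sigma_0=v_0=0$. There the conclusions of Lemma \ref{lem:origin} hold for $k=0$, with $d_0=-4\alpha^3-27\beta^2\neq0$.

\section{The family of broken del Pezzo surfaces}\label{sec:family}

We treat all $j\in\bP^1$ together. For $j\ne\infty$ only the first step below is needed.

\subsection{Construction}
Give $\xi,\eta,w,x,y$ the weights $1,1,2,2,3$. We merge $f^{1/2}$ and $f^{-1/2}$ into one polynomial $\hat f$ as follows. For $i\ge0$, replace $s^{d+i}t^{d-i}$ by $\xi^{2i}w^{d-i}$ and take its coefficient from level $\frac12$. For $i\le0$, replace it by $\eta^{-2i}w^{d+i}$ and take its coefficient from level $-\frac12$. Define $\hat\delta$ in the same way. We start from the family
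\[
\{\xi\eta=\sigma_0w,\ y^2=\hat f\}\subset\calP(1,1,2,2,3)\times U,\qquad D=\{\hat\delta=0\},
\]
in the weighted projective stack. By \eqref{eq:rescale}, its chart $\xi=1$, with $t=w$, is the surface $y^2=f^{1/2}(1,t,x)$ with the divisor $\delta^{1/2}(1,t)=0$.

For $k=1,\dots,n$ in turn, we modify the chart $y^2=f^{k-1/2}(1,t,x)$ by the weighted blowup
\[
t=u^2t',\qquad x=u^2x',\qquad y=u^3y',\qquad\sigma_k=uv .
\]
Here $(t',x',y',v)\ne0$, and we divide by $\G_m$ acting on $(t',x',y',v,u)$ with weights $(2,2,3,1,-1)$. Equation \eqref{eq:rescale} reads
\[
f^{k-1/2}(1,t,x)=\sigma_k^6f^{k+1/2}(1,t/\sigma_k^2,x/\sigma_k^2),\qquad
\delta^{k-1/2}(1,t)=\sigma_k^{12-2k}\delta^{k+1/2}(1,t/\sigma_k^2).
\]
Hence the equation of the surface becomes divisible by $u^6$, and that of $D$ by $u^{12-2k}$. The quotients define the new family. Its chart $v=1$ is given by $f^{k+1/2}$ and $\delta^{k+1/2}$, so we can continue. We do the same for $k=-1,\dots,-n$, starting in the chart $\eta=1$.

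The equations form a regular sequence on each fiber, so the family is flat with local complete intersection fibers. Stacky points lie where $\xi=\eta=y=0$ or $u=v=y'=0$, so each fiber has finitely many. The construction is $G$-equivariant and involves only $\sigma_k,f^\kappa,\delta^\kappa$. It therefore defines a family over $\calT_j$, and $\calT_j$ is a model.

\subsection{The fibers}
Fix a point over the origin. The integers $k$ with $\sigma_k=0$ cut the set of levels into intervals. The fiber is a chain with one component for each interval. The component containing the level $\kappa$ is birational to $X^\kappa=\{y^2=f^\kappa\}$, and up to the flip there are two possibilities.
\begin{itemize}
\item The interval contains both of $\pm\frac12$. The component is $X_\infty$, blown up with weights $(2,2,3)$ at each cusp where another component is attached.
\item The interval begins at some $k\ge0$. The component is
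\[
\widehat X^\kappa=\{y^2=\xi^6f^\kappa(1,w/\xi^2,x/\xi^2)\}\subset\bP(1,2,2,3),
\]
attached to the preceding one along $E=\{\xi=0\}$. If another component follows, it is blown up at $(1:0:0:0)$ with weights $(2,2,3)$. We have $\widehat X^\kappa\setminus E=X^\kappa\setminus\{s=0\}$.
\end{itemize}
For $j=\infty$, formula \eqref{eq:coords} shows that $X^\kappa=X_\infty$ except possibly at the two ends of the chain.

\begin{prop}\label{prop:stable}
A fiber over the origin is a stable pair, unless it is $X_\infty$ and $D$ contains a nodal pseudofiber with multiplicity greater than $1/a$. In a reducible fiber all multiplicities of $D$ are at most $6$.
\end{prop}

\begin{proof}
\emph{The double curves.} Consider the curve $u=v=0$ created at $k>0$. By Lemma \ref{lem:origin}, the equation of $D$ restricts to a nonzero multiple of $t'^{\,6-k}$ on it. Where $t'\neq0$, the stack is a family of at worst nodal curves over the node $uv=0$, and $D$ is absent. So it is slc there. At the point $t'=0$ the surface is $\{uv=0\}\subset\bA^3_{u,v,t'}$. By inversion of adjunction the pair is slc there, because $(6-k)a\le1$. The case $k=0$ is the same, with $\xi,\eta,w$ in place of $u,v,t'$.

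Away from these curves, each component is an open subset of $X^\kappa$ with the divisor $\delta^\kappa=0$. So we can apply Lemma \ref{lem:lct}.

\emph{Components with $\mathscr D\ne0$.} Say that the interval begins at $k\ge0$. The discriminant has $6-k$ zeros away from $s=0$. We claim that none has $v(A)\ge2$ and $v(B)\ge3$. This is clear for $k>0$. If $k=0$, then $j\ne\infty$, and such a zero $t=c$ would give $(A,B)=(\alpha(t-c)^2,\beta(t-c)^3)$ in the chart $s=1$. The term linear in $c$ is a weight component of $v_+$, so it lies in $N_+$. It is also tangent to the orbit. Hence $c=0$ and $v_+=0$, a contradiction. Thus the pseudofibers have type $\I_m$ with $m\le6$, II, III or IV, and the pair is log canonical.

\emph{Components with $X^\kappa=X_\infty$.} At the base point, if it is present, the total coefficient is $12a\le2$. Consider the cuspidal pseudofiber $t=0$, if it is present. If another component is attached at its cusp, then the cusp has been removed and the coefficient is $(6-k)a<1$ for some $k\geq1$. Otherwise the interval contains $n+\frac12$. Stability then gives $Z_i\ne0$, hence $d_i\neq0$, for some $i>n$. So the coefficient is at most $(5-n)a\le\frac12$. The same holds for $s=0$.

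It remains to consider nodal pseudofibers. We have $d_i=0$ for $|i|>4$. If the fiber is reducible, Lemma \ref{lem:origin} confines the nonzero $d_i$ to $[-4,k]$ or to $[k,4]$, for some $|k|\le2$. So there are at most six nodal pseudofibers in $D$ on this component, counted with multiplicity.

\emph{Ampleness.} Put $c_k=(12-2|k|)a-1$. By \eqref{eq:n}, $c_0>\dots>c_n>0$. On the initial family $K+aD$ is $c_0\calO(1)$. The blowup at $k$ has discrepancy $1$, and $D$ has multiplicity $12-2|k|$. So it subtracts $c_k$ times the class of $u=0$. Hence $K+aD$ restricts to $c_k\calO(1)-\sum c_{k'}E_{k'}$ on each component. Here $k$ is the end of the interval nearest to zero, or $k=0$ if the interval contains $\pm\frac12$. The $E_{k'}$ are the exceptional curves, and $0<c_{k'}<c_k$.

This class is already ample on the ambient toric variety. Indeed, a monomial of degree $c$ has order $c-i+i'$ at $(1:0:0:0)$ if it contains $s^it^{i'}$, and order $c-i$ if it contains $\xi^i$. So the polytope is a simplex truncated at one or two vertices, or not at all, and the cuts reach neither each other nor another vertex.
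\end{proof}

\begin{prop}\label{prop:good}
Every point of $\calT_j$ over the origin is good.
\end{prop}

\begin{proof}
(1) An element of the stabilizer that exchanges $s=0$ and $t=0$ reverses the chain, or exchanges the cusps of $X_\infty$. Any other element acts on the component of level $\kappa$ through an element of $\GL_2$, which acts faithfully on $X^\kappa$. This settles the case $j\ne\infty$. For $j=\infty$, an element acting trivially has all $\lambda_\kappa=1$, so all $\nu_\kappa$ are equal. Since some $Z_i$ is nonzero, it lies in $\mu_2$.

(2) Up to finitely many choices, we may fix the set of vanishing $\sigma_k$ and consider isomorphisms preserving the order of the chain. Such an isomorphism descends to the surfaces $X_\infty$ and $\widehat X^\kappa$. On $\widehat X^\kappa$ it preserves $E\in|\calO(1)|$, so it is a graded substitution. It also fixes the point $E\cap D=\{\xi=w=0\}$, so it sends $w$ into $\langle\xi^2,w\rangle$. Setting $\xi=s$ and $w=st$ gives an isomorphism of the Weierstrass surfaces that matches the forms $\delta^\kappa$ up to scalars. By \eqref{eq:luna} it comes from $H$. This settles the case $j\neq\infty$.

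For $j=\infty$, it follows that each $\theta^\kappa$ is determined up to $\bT$ and finitely many choices. Indeed, if $e\ne0$ then $f^\kappa$ suffices, and if $e=0$ then $\delta=q^2(P^2-4qZ)$ leaves at most four possibilities for $(P,Z)$. Scale the nonzero $\sigma_k$ to $1$, and suppose that two points differ by elements $g_\kappa\in\bT$ that are constant on each interval. If $\sigma_k=0$, then $g_{k-1/2}/g_{k+1/2}$ fixes $Z_k\ne0$, so it lies in $\gamma_k(\G_m)\times\mu_2$. Thus $(g_\kappa)$ lies in one of finitely many cosets of $T$.
\end{proof}

\section{Collisions of nodal pseudofibers}\label{sec:nodal}

Let $\calT$ be either $\calT_\infty$ or the stack $[V^s/\GL_2]$ over the stable locus $W^s$. In the second case we put $\delta=\mathscr D$, and any point of $W^s$ may serve as the origin. By Lemma \ref{lem:lct} and Proposition \ref{prop:stable}, the only obstruction to stability is a nodal pseudofiber of multiplicity $m>1/a$ on a Weierstrass surface. Such a pseudofiber has $7\le m\le9$, so it is unique.

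On a smooth chart near such a point, choose new coordinates $s,t$ in which
\begin{equation}\label{eq:cluster}
\delta=\delta'(s,t)\,(t^m+c_2s^2t^{m-2}+\dots+c_ms^m),
\end{equation}
where $\delta'(1,0)\neq0$ and the $c_i$ vanish at the point.

\begin{lemma}\label{lem:transverse}
The stack $\calT$ is smooth at this point. The functions $c_2,\dots,c_m$, together with $e$ in the case of $\calT_\infty$, are part of a system of coordinates.
\end{lemma}

\begin{proof}
In the normal case the $c_i$ are the coordinates on the versal deformation of the $A_{m-1}$ singularity. A del Pezzo surface with Du Val singularities has no local-to-global obstructions \cite[Proposition 3.1]{HP}, which gives the claim.

In the other case all $\sigma_k\ne0$, and the octic $P^2-4qZ$ has an $m$-fold root away from $q=0$. So $P\ne0$, the group $\mu_2$ acts freely, and $\widetilde N$ is a smooth chart. It suffices to show that $(P,Z)\mapsto P^2-4qZ$ is a submersion modulo the $m$-th power of the root. For $m=7$ it is enough to vary $Z\in V_6$. For $m=8$ we have $P_+P_-\ne0$, and the map is \'etale.
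\end{proof}

For $m=9,8,7$ in turn, as long as $ma>1$, we do the following. Let $\Sigma_m=\{c_2=\dots=c_m=0\}$ be the closed locus where $D$ has a component of multiplicity $m$. Take the stack-theoretic weighted blowup $c_i=\tau^iC_i$ of the base. It does not depend on the coordinates, since the weight of a function is its order of vanishing along the small diagonal once the $m$ roots are ordered. Then blow up the $m$-fold curve over the exceptional divisor:
\[
t=ut',\qquad\tau=uv,\qquad(t',v)\ne0 .
\]
The new family is flat with local complete intersection fibers. Dividing \eqref{eq:cluster} by $u^m$, we define the new divisor by
\begin{equation}\label{eq:newD}
\delta'(s,ut')\,\big(t'^m+C_2(vs)^2t'^{\,m-2}+\dots+C_m(vs)^m\big)=0 .
\end{equation}
Over $\tau=0$ this attaches the ruled surface $\bP_F(\calO\oplus\calO(1))$ along the nodal curve $F=\{t=0\}$. On the ruled surface, $D$ consists of $m$ sections and $12-m$ times the ruling over the base point.

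The second factor of \eqref{eq:newD} has no $m$-fold root, because $C\neq0$ and its roots sum to zero. The chart $v=1$ is open in the Weierstrass family $y^2=f(s,\tau t',x)$, and it contains the marked sections. Lemma \ref{lem:transverse} continues to hold there, with $\tau$ added to the list of coordinates. Indeed, $\tau$, the $C_i$ and the earlier boundary equations are independent, and a proper factor of a polynomial with root sum zero, prime to its cofactor, can be deformed arbitrarily. So the process can be repeated. Call the resulting proper model $\calT^+$. It is smooth along the exceptional locus.

\begin{prop}\label{prop:plus}
Every point of $\calT^+$ over the origin is good and has a stable fiber.
\end{prop}

\begin{proof}
Off the exceptional locus this is already known; for $[V^s/\GL_2]$ goodness is clear. A fiber on the exceptional locus is a Weierstrass surface $X$ followed by a chain of ruled surfaces, created at multiplicities $m_1>m_2>\cdots$.

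On $X$ the boundary is $F+a\,\mathrm{div}(\delta')$. Its total coefficient is $1+(12-m_1)a\le2$, so it is slc by Lemma \ref{lem:lct}. The log canonical class is $(12-m_1)a\,\calO(1)$, which is ample.

On the $i$-th ruled surface all coefficients are at most one. The marked sections, the marked ruling and the next double curve pass transversally through one smooth point. Their total coefficient is $12a$ on the last surface and $1+(12-m_{i+1})a$ on the others. Elsewhere the pair is locally a product of slc curves. So it is slc. Let $L$ be the class of the ruling and $L'$ that of a marked section, which is nef and relatively ample. By adjunction the log canonical class is $(12-m_i)aL+bL'$. Here $b=m_ia-1$ on the last surface and $b=(m_i-m_{i+1})a$ on the others. This class is ample.

The fiber determines the pair on $X$ from which we started. Each ruled surface determines its marked sections, with the next double curve counted $m_{i+1}$ times, up to substitutions $t'\mapsto ct'+c's$. So it determines $C$ up to weighted scaling, and (2) of Definition \ref{def:good} follows. An element of the stabilizer acting trivially on $X$ is trivial in $\calT$. The additional stabilizers of each weighted blowup act faithfully on the corresponding ruled surface, by scaling $t'$. This gives (1).
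\end{proof}

\section{The structure of $\calR(a)$ for $a\le1/6$}\label{sec:structure}

\begin{theorem}\label{thm:charts}
There is a morphism $\calR(a)\to W$. Its base change is $[V^s/\GL_2]^+$ over $W^s$, is $\calT_j$ near $j\ne\infty$, and is $\calT_\infty^+$ near $j=\infty$. The universal family is the one constructed above.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:zmt} and Propositions \ref{prop:proper}, \ref{prop:stable}, \ref{prop:good} and \ref{prop:plus}, these models are the base changes of $\calG\to W$. A given pair occurs over only finitely many points of $W$. Indeed, a point other than $j=\infty$ is recovered from the Weierstrass surface of a normal component. So $\calG\to\calR(a)$ is quasi-finite. It is also proper, representable and birational, hence an isomorphism.
\end{proof}

The construction depends only on $n$ and on the set of $m\in\{7,8,9\}$ with $ma>1$. So $\calR(a)$ is constant on each interval in Theorem \ref{thm:B}. The normal surfaces in $\calR(a)$ are the del Pezzo surfaces whose singularities have type $A_{m-1}$ with $ma\le1$.

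\subsection{Boundary divisors}

\begin{theorem}\label{thm:divisors}
The locus of non-normal surfaces in $\calR(a)$ is the union of the following distinct irreducible divisors.
\begin{enumerate}
\item The divisor $\Delta_0=\{\sigma_0=0\}$. Its general surface has two normal components, each with a fiber of type $\I_0^*$ in its Weierstrass model.
\item One divisor for each unordered pair $l,l'\in\{1,\dots,n,\infty\}$. Its general surface is $X_\infty$ with normal components attached at the two cusps, whose Weierstrass models have fibers $\I_l^*$ and $\I_{l'}^*$. The index $\infty$ means that nothing is attached.
\item One, two and one divisors for $m=9,8,7$ respectively, whenever $ma>1$. The general surface is a del Pezzo surface with a ruled surface attached along an $\I_m$ pseudofiber.
\end{enumerate}
\end{theorem}

\begin{proof}
The locus $\sigma_0=0$ is irreducible in every chart and dominates the $j$-line. This gives (1), and it accounts for all points over $j\neq\infty$.

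By Lemma \ref{lem:origin}, the fiber of $U$ over $j=\infty$ is the locus where both sides of \eqref{eq:binomial} vanish. The cone of the normalization of \eqref{eq:binomial}, with the free variables omitted, is the cone over a product of two $n$-simplices. Its rays correspond to the choice of one variable on each side. The flip exchanges the sides, which gives (2). Choosing $\sigma_l$ leaves $e_+\neq0$, and the discriminant of the end component vanishes to order $6+l$ at $s=0$.

By Lemma \ref{lem:transverse}, each center $\Sigma_m$ is smooth and transversal to the earlier boundary divisors. Its components therefore correspond to those counted in Lemma \ref{lem:Im}. This gives (3).
\end{proof}

There are $1+\binom{n+2}2$ divisors in (1) and (2). Adding those in (3) gives the numbers in Theorem \ref{thm:B}.

\subsection{Singularities}
The stack $\calR(a)$ is smooth away from the fiber over $j=\infty$, and along the exceptional locus of Section \ref{sec:nodal}. It remains to examine $\calT_\infty$.

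\begin{theorem}\label{thm:sing}
The stack $\calR(a)$ has toric singularities. A point of $\calT_\infty$ over the origin is singular if and only if one of the following holds:
\begin{enumerate}
\item $e_+=e_-=P_+=P_-=0$;
\item at least two variables vanish on each side of \eqref{eq:binomial};
\item $n=2$, and $\sigma_{-2}=e_+=\sigma_1=0$ or $\sigma_2=e_-=\sigma_{-1}=0$.
\end{enumerate}
Singular points exist for every $a\le1/6$. They are all quotient singularities if and only if $n=0$.
\end{theorem}

\begin{proof}
The stack $\calT_\infty$ has an \'etale double cover that is a toric Deligne-Mumford stack. Its chart $U/\mu_2$ is open in $(Y_n/\mu_2)\times\bA^8$. The chart surjects onto $Y_n/\mu_2$, since every level is stable when $Z_{-3},\dots,Z_3$ are all nonzero.

The fixed locus of $\mu_2$ is the locus (1). This remains true on the normalization, because $\mu_2$ lies in the connected group scaling $e_\pm$ and $P_\pm$. The locus has codimension three. By purity of the branch locus, $U/\mu_2$ is singular along it.

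Elsewhere $U\to U/\mu_2$ is \'etale. In case (2) the local cone is the cone over a product of two simplices of positive dimension. It is not simplicial, so the point is not $\bQ$-factorial and is not a quotient singularity. This case occurs, with $P\ne0$, whenever $n\ge1$.

Otherwise exactly one variable vanishes on one side, say the left. If its exponent is one, the hypersurface is smooth. If not, the variable is $\sigma_{-2}$. The normalization is then $z^2=(\text{unit})\,e_+\sigma_1$ with $z=\sigma_{-2}/\sigma_2$, which is singular exactly when $e_+=\sigma_1=0$. Finally, $Y_0/\mu_2=\bA^3/\pm1$.
\end{proof}

This completes the proof of Theorem \ref{thm:B}.

\begin{proof}[Proof of Theorem \ref{thm:A}]
Here $n=0$, and no blowup from Section \ref{sec:nodal} occurs. Near $j=\infty$, the variety $U$ is open in the affine space with coordinates $\sigma_0,e,P_\pm,Z_i$. The boundary divisors are $\Delta_0=\{\sigma_0=0\}$ and $\Delta_\infty=\{e=0\}$. The surfaces are complete intersections in $\bP(1,1,2,2,3)$ with $\omega=\calO(-1)$. They have stacky points, all of order two, exactly when $\sigma_0=0$. This gives the first two assertions.

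On $\Delta_\infty$ the cuspidal components of $D$ have multiplicity at least two. By \eqref{eq:delta}, both multiplicities are at least three exactly when $P_+=P_-=0$. Theorem \ref{thm:sing} now gives the third assertion.

Let $\widetilde\calR$ be the canonical smooth stack associated to the quotient singularities of $\calR$ \cite[Proposition 2.8]{Vis}; its construction is \'etale local. Since $\mu_2$ acts freely in codimension one, $\widetilde\calR$ is $[U/G]$ near $j=\infty$. Its boundary there is $\sigma_0e=0$, and $G$ preserves each of the two components.
\end{proof}

\begin{remark}\label{rem:nonnormal}
On $e=0$, the substitution $(P_+,P_-,Z_0)\mapsto(P_+,-P_-,Z_0-P_+P_-)$ on $\widetilde N$ leaves $\delta$ unchanged. For general $\delta$, an element of $\bT\rtimes\mathbb Z/2$ preserving $\delta$ has $\lambda^2=\nu^2=1$ and involves no flip, so it fixes $P_+P_-$. Hence two distinct points of $\calR$ carry the same general pair of $\Delta_\infty$. The closure of $\calU^\circ$ in the stack of stable pairs is therefore not normal.
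\end{remark}

\subsection{Betti numbers}\label{sec:betti}

\begin{proof}[Proof of Corollary \ref{cor:betti}]
Since $R$ is projective with quotient singularities, it suffices to compute its Hodge-Deligne polynomial $[R]$. Put $\bL=[\bA^1]$.

The nonzero pairs with $v(A)\ge2$ and $v(B)\ge3$ at a given point form $\bA^7\setminus0$. Those with two given such points form $\bA^2\setminus0$, and there are never three. Ordered and unordered pairs of distinct points of $\bP^1$ have classes $\bL^2+\bL$ and $\bL^2$. So
\[
[V^s]=\bL^{12}-1-(\bL+1)(\bL^7-1)+\bL(\bL^2-1)=\bL^3(\bL^4-1)(\bL^5-1).
\]
Dividing by $[\GL_2]$ gives $[W^s]=\bL^2(1+\bL^2)(1+\bL+\dots+\bL^4)$.

Each fiber of $\Delta_0\to\bP^1$ is a quotient of $(\bA^4\setminus0)^2$, with finite stabilizers, by a group whose identity component is a two-dimensional torus. The component group acts on cohomology and on rational characters through an involution, which exchanges the two factors and two basis characters. So the fiber has the rational cohomology of $\mathrm{Sym}^2\bP^3$, with class
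\[
h=1+\bL+2\bL^2+2\bL^3+2\bL^4+\bL^5+\bL^6 .
\]
The charts of $\Delta_0$ are products up to finite groups. Hence these cohomology groups form local systems on $\bP^1$, which must be constant, and $[\Delta_0]=(1+\bL)h$. Similarly $\Delta_\infty\setminus\Delta_0$ is the quotient of $\bA^1_{Z_0}\times(\bA^4\setminus0)^2$ by $\bT\rtimes\mathbb Z/2$, and has class $\bL h$. Thus
\[
[R]=[W^s]+(1+2\bL)h=1+3\bL+5\bL^2+7\bL^3+8\bL^4+7\bL^5+5\bL^6+3\bL^7+\bL^8.\qedhere
\]
\end{proof}

\section{Weights above $1/6$}\label{sec:large}

For $a>1/6$ a fiber of type IV is no longer log canonical. Three such fibers can lie on one surface, and their deformations satisfy a linear relation. This produces a singularity that is not toric.

\begin{theorem}\label{thm:large}
Let $1/6<a\le1$. At some point, $\calR(a)$ is \'etale locally the product of $\bA^3$ with the cone over a smooth four-dimensional quadric. This singularity is neither toric nor a quotient singularity.
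\end{theorem}

\begin{proof}
\emph{The base.} Let $\zeta$ be a primitive cube root of unity. Put $\ell_i=t-\zeta^is$, $m_i=t+\zeta^is$ and $g=\ell_1\ell_2\ell_3$. The pair $(0,g^2)$ is stable, and its elliptic surface $Y_0$ has three fibers of type IV. The tangent space of its orbit is $0\oplus gV_3$. So
\[
N=\Big\{(A,B):A\in V_4,\ B=\prod_{i=1}^3(\ell_i^2+b_im_i^2)\Big\}
\]
is a slice. It is stable under the finite stabilizer $H$, because $m_i$ is the harmonic conjugate of $\ell_i$ with respect to the other two roots.

Let $\alpha_i$ be the value of $A$ at $\ell_i=0$, and let $\rho_i$ be the residue there of $A\,(s\,dt-t\,ds)/g^2$. These six functions identify $V_4$ with the hyperplane $\rho_1+\rho_2+\rho_3=0$. The group $H$ permutes the triples $(\alpha_i,\rho_i,b_i)$, up to scaling their entries. Make the three weighted blowups
\[
\alpha_i=\tau_i^4\alpha_i',\qquad\rho_i=\tau_i\rho_i',\qquad b_i=\tau_i^6b_i' .
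\]
We obtain $\calT=[U/(\G_m^3\rtimes H)]$, where
\[
U=\{\tau_1\rho_1'+\tau_2\rho_2'+\tau_3\rho_3'=0,\ (\alpha_i',\rho_i',b_i')\ne0\text{ for all }i\}.
\]
This stack is normal, separated and birational to $[N/H]$. Let $\theta$ be a point with $\tau_i=\rho_i'=0$ and general $\alpha_i',b_i'$. The \'etale chart $b_i'=1$ has the asserted form at $\theta$.

\emph{The family.} Near the $i$-th fiber, take $\ell_i/m_i$ as local coordinate and call it $t$. Write the elliptic surface as $y^2=x^3+Axz^4+Bz^6$, with section $S=\{z=0\}$. Substitute $t=u^3t'$, $x=u^2x'$, $y=u^3y'$ and $\tau_i=uv$. Divide the equation by $u^6$ and the discriminant by $u^{12}$. On $u=0$ the equation becomes, up to nonzero constant coefficients,
\begin{equation}\label{eq:tail}
y'^2=x'^3+(\alpha_i'v^4+\rho_i'vt')x'z^4+(t'^2+b_i'v^6)z^6 .
\end{equation}
At $\theta$ it has four distinct nodal fibers, none at $v=0$. The group $\G_m^2$ acts on $z,x',y',t',v,u$ with weights
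\[
(1,0),\quad(2,2),\quad(3,3),\quad(0,3),\quad(0,1),\quad(0,-1),
\]
and $K+S+aD$ has weight $(1,c)$ with $c=12a-2>0$. Near each of the three fibers we take the GIT quotient for this character. The fiber over $\theta$ has a main component birational to $Y_0$ and three tails \eqref{eq:tail}. We check that it is stable.

Suppose that $a>1/4$. The semistable locus is $(z,x',y')\ne0$, $(t',v)\ne0$. We get a family $\pi$ of stable elliptic curves over a twisted nodal curve $\mathcal C$, with marked fibers over a reduced divisor $\mathfrak d$ in the smooth locus. This is slc. With $\mathscr L$ the fundamental line bundle,
\[
K+S+aD=(S+\pi^*\mathscr L)+\pi^*(K_{\mathcal C}+a\mathfrak d).
\]
The first term is nef and $\pi$-ample. The class $K_{\mathcal C}+a\mathfrak d$ has degree $1$ on the main component and $4a-1$ on each tail. So the sum is ample.

Suppose that $a<1/4$. The quotient is the blowup of $t=x=y=\tau_i=0$ with weights $(3,2,3,1)$. On the main component let $E_i$ be the exceptional curves and $F_i$ the strict transforms of the cuspidal fibers. The divisor $D$ meets $E_i$ only at $t'=0$, with multiplicity four. Since $4a\le1$, the pair is slc as in Proposition \ref{prop:stable}. The log canonical class is $c\,\calO(1)$ on each tail. On the main component it is
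\[
S+\sum_i\big((4a-\tfrac13)F_i+E_i\big).
\]
It has degree $c$ on $S$, degree $1-c$ on $F_i$, and degree $-cE_i^2>0$ on $E_i$. Every other curve meets its support, so it is ample.

Suppose that $a=1/4$. The quotient contracts the curves $F_i$ in the preceding family, and the contraction is crepant. Near the image of $F_i$, set $y'=x'$ and solve the equation for $x'$. This shows that the family is \'etale locally pulled back from $\operatorname{Spec}\mathbb C[z,t',u,v]^{\G_m}\to\bA^1_{uv}$, where the weights are $(-1,3,-1,1)$. So it is flat with Cohen-Macaulay fibers. The class $4(K+S)+D$ has weight zero for this $\G_m$, so it descends to a Cartier class there. The fiber over $\theta$ is slc by crepancy, and its log canonical class is ample by the degrees just computed. So this is again a family of stable pairs near $\theta$.

\emph{The comparison with $\calR(a)$.} On each tail the marked curves span the elliptic pencil. So the tail determines \eqref{eq:tail} up to scaling and finitely many choices. The group $H$ acts faithfully on the main component, and the $i$-th factor of $\G_m^3$ acts faithfully on the coordinates of the $i$-th tail. Hence $\theta$ is good, and Lemma \ref{lem:zmt} shows that $\calT\to\calG$ is \'etale at $\theta$. Fibers with four components occur only over the origin. So $\calG\to\calR(a)$ is quasi-finite at the image of $\theta$, and is therefore a local isomorphism there.

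Finally, the singularity is a hypersurface whose singular locus has codimension five. By Grothendieck's theorems \cite[XI.3.14 and X.3.4]{SGA2}, its complete local ring is factorial, and every finite \'etale cover of its smooth locus is trivial. A factorial toric singularity is smooth. So is a quotient singularity whose smooth locus is simply connected.
\end{proof}

Theorems \ref{thm:sing} and \ref{thm:large} together prove Theorem \ref{thm:C}.

\end{document}
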